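\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{\bar{\mathfrak{p}}}
\newcommand{\PP}{\mathfrak{P}}

\begin{document}

\title{{\bf On the periodic points of the arithmetic-geometric mean over a finite field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the periodic points of the arithmetic-geometric mean over $\F_q$, for $q=p^k\equiv 3$ (mod $4$), together with their exact periods. Each period is the order of a prime above $2$ in a ray class group of an imaginary quadratic order. This gives a formula for the number $d(\F_q)$ of cycles (``jellyfish''), from which we deduce that $d(\F_q)\gg \frac{q-1}{p-1}L(1,\chi)\sqrt q\,\log q$, where $\chi$ is the character of $\Q(\sqrt p)$. Griffin, Ono, Saikia and Tsai proved $d(\F_q)\ge(\frac12-\varepsilon)\sqrt q$ and suggested that the optimal lower bound might have order $\sqrt q\log\log q$. We show that $d(\F_q)\gg\sqrt q\log q/\log\log q$ for all but $O(x^\varepsilon)$ values $q\le x$, and for every $q$ under the generalized Riemann hypothesis.
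\end{abstract}

\section{Introduction.}

This paper is concerned with the periodic points of a classical algebraic function, the arithmetic-geometric mean, when its arguments lie in a finite field. \medskip

Let $q=p^k\ge7$ be a prime power with $q\equiv3$ (mod $4$), so that $p\equiv 3$ (mod $4$) and $k$ is odd. Put
$$V_q=\{(a,b)\in\F_q^\times\times\F_q^\times:\ a\ne\pm b,\ ab\ \textrm{is a square}\}.$$
Since $-1$ is not a square in $\F_q$, the conditions
\begin{equation}
a'=\frac{a+b}{2},\qquad b'^2=ab,\qquad a'b'\ \textrm{is a square},
\label{eqn:1.1}
\end{equation}
define a map $M(a,b)=(a',b')$ from $V_q$ to itself. Griffin, Ono, Saikia and Tsai \cite{gost} introduced this map. They showed that each component of its graph is a cycle with one extra vertex attached at each point, and they called these components {\it jellyfish}. The number of jellyfish, which is the number of cycles of $M$, is denoted by $d(\F_q)$. For $q=7,11,19,23,27$ it equals $1,3,8,5,39$. \medskip

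It is proved in \cite{gost} that
\begin{equation}
d(\F_q)\ge\left(\tfrac12-\varepsilon\right)\sqrt q
\label{eqn:1.2}
\end{equation}
for large $q$. Two questions are raised there. The first asks for the sizes of the jellyfish. The second asks whether \eqref{eqn:1.2} is close to the truth, and comes with the suggestion that the optimal lower bound might have the form $\sqrt q\log\log q$. \medskip

To answer the first question we need some notation. Let $S_q$ be the set of integers $s$ for which
$$s^2<q,\qquad s\equiv\frac{q+1}{2}\ (\textrm{mod}\ 4),\qquad\textrm{and either}\ p\nmid s\ \textrm{or}\ s=0.$$
For $s\in S_q$ put
$$\pi=s+\sqrt{s^2-q},\qquad \theta=\frac{\pi-1}{2},$$
and let $\mathcal R_s$ be the set of orders $\cO$ of $\Q(\pi)$ which contain $\theta$ and have conductor prime to $p$. As we check in Section 3, each of these orders has the following properties. The prime $2$ splits as $\p\pb$, with $\p=(2,\theta)$. There is a unique prime ideal $\PP$ containing $\pi$, and $\cO/\PP=\F_p$. The only units are $\pm1$. We write $h(\cO)$ for the class number of $\cO$. \medskip

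Let $n_0$ be the order of $\pb$ in the class group of $\cO$. Since $(\cO/\p^2)^\times=\{\pm1\}$, there is a unique $\beta\in\cO$ satisfying
\begin{equation}
\pb^{\,n_0}=\beta\cO,\qquad \beta\equiv1\ (\textrm{mod}\ \p^2).
\label{eqn:1.3}
\end{equation}
Let $\lambda\in\F_p^\times$ be the residue of $\beta$ modulo $\PP$, and set
$$n(s,\cO)=n_0\cdot\textrm{ord}(\lambda).$$
This is the least $n\ge1$ for which $\pb^{\,n}$ has a generator congruent to $1$ modulo $\p^2\PP$. In other words, it is the order of $\pb$ in the ray class group of $\cO$ with modulus $\p^2\PP$.

\begin{thm}
\begin{enumerate}[(a)]
\item The set of periodic points of $M$ is a disjoint union of $M$-stable sets $\cX(s,\cO)$, for $s\in S_q$ and $\cO\in\mathcal R_s$. The set $\cX(s,\cO)$ has $(q-1)h(\cO)$ elements.

\item Every $(a,b)\in\cX(s,\cO)$ has minimal period $n(s,\cO)$ and satisfies $M^{n_0}(a,b)=(a/\lambda,b/\lambda)$.

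\item The number of jellyfish is
\begin{equation}
d(\F_q)=(q-1)\sum_{s\in S_q}\ \sum_{\cO\in\mathcal R_s}\frac{h(\cO)}{n(s,\cO)}.
\label{eqn:1.4}
\end{equation}
\end{enumerate}
\label{thm:1.1}
\end{thm}

We apply this formula to the second question. Let $\chi=\left(\frac{4p}{\cdot}\right)$, and define
$$\Pi(q)=\prod_{\ell\le q,\ \chi(\ell)=1}\left(1+\frac2\ell\right).$$
Here and below, $\ell$ denotes a prime.

\begin{thm}
For all $q=p^k\equiv3$ (mod $4$) with $q\ge7$, we have
$$d(\F_q)\ \gg\ \frac{q-1}{p-1}\,\sqrt q\ \Pi(q)\ \gg\ \frac{q-1}{p-1}\,L(1,\chi)\,\sqrt q\,\log q,$$
where the implied constants are absolute and effective.
\label{thm:1.2}
\end{thm}

\begin{thm}
In the following statements, $q$ and $p$ are congruent to $3$ (mod $4$) and the fields have at least $7$ elements.
\begin{enumerate}[(a)]
\item If $q$ is not prime, then $d(\F_q)\gg q^{7/6}$.

\item For each $\varepsilon>0$, all but $O_\varepsilon(x^\varepsilon)$ of the primes $p\le x$ satisfy
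$$d(\F_p)\gg_\varepsilon\frac{\sqrt p\,\log p}{\log\log p}.$$

\item There are infinitely many primes for which $d(\F_p)\gg\sqrt p\,\log p\,\log\log p$.

\item If the Riemann hypothesis holds for quadratic Dirichlet $L$-functions, then $d(\F_q)\gg\sqrt q\log q/\log\log q$ for every $q$. In particular, $d(\F_q)/(\sqrt q\log\log q)\to\infty$.
\end{enumerate}
\label{thm:1.3}
\end{thm}

Thus \eqref{eqn:1.2} is too small by almost a full factor of $\log q$, apart from a thin set of possible exceptions. We do not exclude these exceptions unconditionally. What Theorem \ref{thm:1.2} shows is that an infinite sequence with $d(\F_q)\ll\sqrt q\log\log q$ must eventually consist of primes for which $L(1,\chi)\ll\log\log p/\log p$. (A proof of the hypothesis in (d) has recently been claimed; see \cite{liu}. We have not checked it and do not use it.) We also prove no upper bound for $d(\F_q)$ of comparable strength. \medskip

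The closest earlier work is that of McSpirit and Ono \cite{mo}. They relate the jellyfish to $2$-isogeny volcanoes and class numbers, and they express the product of the size of a jellyfish and the number of its scalar multiples in terms of $n_0$. Kayath, Lane, Neifeld, Ni and Xue \cite{klnnx} obtain further results on sizes and multiplicities, over arbitrary finite fields. The elliptic curve interpretation and the role of $n_0$ are due to \cite{gost} and \cite{mo}. What Theorem \ref{thm:1.1} adds is the exact multiplier $\lambda$, including its sign, which separates the size from the multiplicity. Two ideas from characteristic zero should also be credited. In Mestre's $2$-adic algorithm \cite{me}, the multiplier of the arithmetic-geometric mean along a cycle is an eigenvalue of Frobenius. In Morton's work \cite{mor}, the periods of a related algebraic function are orders of primes above $2$ in ring class groups. To our knowledge, the order of magnitude in \eqref{eqn:1.2} has not previously been improved for prime fields. \medskip

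In Section 2 we identify pairs $(a,b)$ with elliptic curves carrying a differential and a level structure, and we follow these data through the Landen isogeny. In Section 3 we construct the sets $\cX(s,\cO)$ and compute their periods. In Section 4 we show that they contain every periodic point, which proves Theorem \ref{thm:1.1}. Theorems \ref{thm:1.2} and \ref{thm:1.3} are proved in Section 5.

\section{Identities for the Landen isogeny.}

In this section $F$ is any field of characteristic different from $2$. Call a pair $(a,b)\in F^2$ {\it nondegenerate} if $ab(a^2-b^2)\ne0$. \medskip

A {\it marked curve} over $F$ is a quadruple $(E,\omega,P,T)$. Here $E$ is an elliptic curve over $F$, $\omega$ is a nonzero invariant differential defined over $F$, and $P,T\in E(F)$ are points of orders $4$ and $2$, with $T\ne2P$. Isomorphisms of marked curves are defined over $F$ and preserve all the data. To a nondegenerate pair we attach $\mathbf E(a,b)=(E,\omega,P,T)$, where
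\begin{equation}
E:\ y^2=x(x+a^2)(x+b^2),\quad \omega=\frac{dx}{y},\quad P=(ab,\,ab(a+b)),\quad T=(-a^2,0).
\label{eqn:2.1}
\end{equation}
The identity
$$x(x+a^2)(x+b^2)-(a+b)^2x^2=x(x-ab)^2$$
shows that the line $y=(a+b)x$ is tangent to $E$ at $P$. Hence $2P=(0,0)$, and $\mathbf E(a,b)$ is a marked curve.

\begin{lem}
Every marked curve over $F$ is isomorphic to $\mathbf E(a,b)$ for exactly one nondegenerate pair $(a,b)\in F^2$. If $(E,\omega,P,T)$ corresponds to $(a,b)$ and $c\in F^\times$, then $(E,c^{-1}\omega,P,T)$ corresponds to $(ca,cb)$.
\label{lem:2.1}
\end{lem}

\begin{proof}
Two models of $E$ of the form $y^2=$ (monic cubic) differ by a substitution $(x,y)\mapsto(c^2x+r,c^3y)$, which multiplies $dx/y$ by $c^{-1}$. So there is a unique model
$$y^2=x(x^2+Ax+B)$$
in which $\omega=dx/y$ and $2P=(0,0)$. Write $P=(v,uv)$ and $T=(e,0)$ in this model. Then $uve\ne0$. The tangent at $P$ passes through $(0,0)$, so it is the line $y=ux$, and therefore
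$$x^2+Ax+B-u^2x=(x-v)^2.$$
Putting $x=e$ gives $-u^2e=(e-v)^2$. Define
\begin{equation}
a=\frac{v-e}{u},\qquad b=u-a.
\label{eqn:2.2}
\end{equation}
Then $a^2=-e$ and $ab=ua-a^2=v$. It follows that $A=u^2-2v=a^2+b^2$ and $B=a^2b^2$. Thus the marked curve is $\mathbf E(a,b)$, and the pair is nondegenerate because $E$ is nonsingular. Applied to \eqref{eqn:2.1}, the formulas \eqref{eqn:2.2} return the original pair, which proves uniqueness. Finally, replacing $\omega$ by $c^{-1}\omega$ replaces $(u,v,e)$ by $(cu,c^2v,c^2e)$.
\end{proof}

Note that $\mathbf E(a,b)$ and $\mathbf E(b,a)$ have the same $E$, $\omega$ and $P$, and carry the two possible choices of $T$.

\begin{lem}
Let $(a,b)$ and $(a',b')$ be nondegenerate pairs in $F^2$ with $a'=(a+b)/2$ and $b'^2=ab$. Write $\mathbf E(a,b)=(E,\omega,P,T)$ and $\mathbf E(a',b')=(E',\omega',P',T')$. There is an isogeny $\psi:E'\to E$ of degree $2$, defined over $F$, for which
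$$\ker\psi=\langle T'\rangle,\qquad \psi^*\omega=\omega',\qquad \psi(P')=P.$$
\label{lem:2.2}
\end{lem}

\begin{proof}
Put $c=(a-b)/2$, so that $c^2=a'^2-b'^2$. With $z=x+a'^2$, the curve $E'$ is $y^2=z(z-a'^2)(z-c^2)$, and $T'$ is the point $z=y=0$. Set
$$X=\frac{y^2}{z^2}=z-a'^2-c^2+\frac{a'^2c^2}{z},\qquad Y=y\,\frac{z^2-a'^2c^2}{z^2}.$$
Since $a=a'+c$ and $b=a'-c$, we have
$$X+a^2=\frac{(z+a'c)^2}{z},\qquad X+b^2=\frac{(z-a'c)^2}{z}.$$
Hence $Y^2=X(X+a^2)(X+b^2)$. The function $X$ has double poles at the origin of $E'$ and at $T'$, and no others. So $\psi=(X,Y)$ is an isogeny of degree $2$ with kernel $\langle T'\rangle$. Differentiating $X$ gives $dX/Y=dz/y$. \medskip

At $P'$ we have $z=a'(a'+b')$, $y=b'z$ and $a'^2c^2/z=a'(a'-b')$. Therefore
$$X=b'^2=ab,\qquad Y=b'\big(a'(a'+b')-a'(a'-b')\big)=2a'b'^2=ab(a+b),$$
as required.
\end{proof}

\section{Curves with complex multiplication as periodic points.}

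From now on curves, isogenies and endomorphisms are defined over $\F_q$. We use the following results of Deuring and Waterhouse. See \cite[Thms. 4.1, 4.2, 4.5]{wa} and, for the count in the supersingular case, \cite[Thms. 4.2, 4.3, 4.5]{sc}. They apply because $q$ is an odd power of an odd prime.

\begin{enumerate}[(W1)]
\item If the trace of Frobenius of $E$ is an even integer $2s$, then $s^2<q$, and either $p\nmid s$ or $s=0$. When the Frobenius endomorphism is identified with $\pi=s+\sqrt{s^2-q}$, the ring $\textrm{End}(E)$ is an order of $\Q(\pi)$ which contains $\pi$ and has conductor prime to $p$.

\item For each such $s$ and each such order $\cO$, there are exactly $h(\cO)$ isomorphism classes of curves with trace $2s$ and $\textrm{End}(E)=\cO$.
\end{enumerate}

We always identify Frobenius with $\pi$. Since isogenies commute with Frobenius, an isogeny between two curves with endomorphism ring $\cO$ is then $\cO$-linear. \medskip

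Fix $s\in S_q$ and $\cO\in\mathcal R_s$. The number $\theta$ has odd trace $s-1$ and even norm $(q+1-2s)/4$. Hence $\Z[\theta]$ is an order of discriminant $s^2-q\equiv1$ (mod $8$), and its index in $\cO$ is odd. It follows that $\cO$ has odd conductor, that $\cO^\times=\{\pm1\}$, and that
$$2\cO=\p\pb,\qquad \p=(2,\theta),\qquad\pb=(2,\theta+1).$$
From $\pi-1=2\theta$ and $\pi+1=2(\theta+1)$ we get
\begin{equation}
\pi\equiv1\ (\textrm{mod}\ \p^2\pb),\qquad \pi\equiv-1\ (\textrm{mod}\ \pb^{\,2}).
\label{eqn:3.1}
\end{equation}

If $p\nmid s$, the minimal polynomial of $\pi$ is congruent to $X(X-2s)$ modulo $p$. So $p$ splits in $\cO$, and $\pi$ lies in exactly one of the two primes above it. If $s=0$, then $\Z[\theta]$ has discriminant $-p^k$. So $\cO$ is the maximal order of $\Q(\sqrt{-p})$, in which $p$ ramifies. In both cases $\pi$ lies in a unique prime $\PP$, and $\cO/\PP=\F_p$.

\begin{lem}
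Suppose that $E$ has trace $2s$ and $\textrm{End}(E)=\cO$.
\begin{enumerate}[(a)]
\item We have $E[2^n]=E[\p^n]\oplus E[\pb^{\,n}]$, and the summands are isomorphic to $\cO/\p^n$ and $\cO/\pb^{\,n}$ as $\cO$-modules. Both are cyclic groups of order $2^n$.

\item An element $\gamma\in\cO$ multiplies invariant differentials by its residue in $\cO/\PP=\F_p$.

\item The curve $E/E[\pb]$ also has endomorphism ring $\cO$.
\end{enumerate}
\label{lem:3.1}
\end{lem}

\begin{proof}
The ring $\cO\otimes\Z_2=\Z_2\times\Z_2$ acts faithfully on the Tate module $T_2E\cong\Z_2^2$. So each of its two primitive idempotents cuts out a summand of rank one. This gives (a). \medskip

The action on differentials is a ring homomorphism $\cO\to\F_q$ which kills $\pi$. Its kernel is a prime ideal containing $\pi$, and hence equals $\PP$. This gives (b). \medskip

Let $\cO_1=\textrm{End}(E/E[\pb])$. Since $E[\pb]$ is $\cO$-stable, $\cO\subseteq\cO_1$. Composing with the quotient map and its dual shows that $2\cO_1\subseteq\cO$. As $\cO$ has odd conductor, $\cO_1=\cO$.
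\end{proof}

Define $\cX(s,\cO)$ to be the set of isomorphism classes of marked curves $(E,\omega,P,T)$ over $\F_q$ for which $E$ has trace $2s$ and
$$\textrm{End}(E)=\cO,\qquad \langle P\rangle=E[\p^2],\qquad \langle T\rangle=E[\pb].$$
By Lemma \ref{lem:2.1} we may regard $\cX(s,\cO)$ as a set of nondegenerate pairs in $\F_q^2$. Different pairs $(s,\cO)$ give disjoint sets.

\begin{lem}
The set $\cX(s,\cO)$ has $(q-1)h(\cO)$ elements.
\label{lem:3.2}
\end{lem}

\begin{proof}
By (W2) there are $h(\cO)$ choices for $E$. By \eqref{eqn:3.1}, all points of $E[\p^2]$ and $E[\pb]$ are rational. So there are $q-1$ choices for $\omega$, two for $P$, and one for $T$. The group $\textrm{Aut}(E)=\{\pm1\}$ acts freely on these choices.
\end{proof}

We now define a map $N$ from $\cX(s,\cO)$ to itself. Given $(E',\omega',P',T')$, let $\psi:E'\to E=E'/\langle T'\rangle$ be the quotient map, and put
$$N(E',\omega',P',T')=(E,\omega,\psi(P'),T),$$
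where $\psi^*\omega=\omega'$ and $T$ generates $E[\pb]$. By Lemma \ref{lem:3.1}(c), $\textrm{End}(E)=\cO$. The map $\psi$ is $\cO$-linear and injective on $E'[\p^2]$, so $\psi(P')$ generates $E[\p^2]$. Thus $N$ is well defined.

\begin{prop}
Every element $(a,b)$ of $\cX(s,\cO)$ is periodic for $N$, with minimal period $n(s,\cO)$. Moreover, $N^{n_0}(a,b)=(\lambda a,\lambda b)$.
\label{prop:3.3}
\end{prop}

\begin{proof}
Let $(E,\omega,P,T)$ correspond to $(a,b)$, and let $\psi_n:E\to E_n$ be the composite of the quotient maps which occur in $N^n$. Its kernel has order $2^n$ and is killed by $\pb^{\,n}$. Hence the kernel is $E[\pb^{\,n}]$. \medskip

Suppose that $E_n\cong E$. Then $E$ has an endomorphism $\gamma$ of degree $2^n$ with kernel $E[\pb^{\,n}]$. Since the conductor of $\cO$ is odd, $\gamma\cO=\p^i\pb^{\,j}$ with $i+j=n$. Now $\gamma$ does not kill $E[\p]$, so $i=0$. Therefore $\pb^{\,n}$ is principal and $n_0\mid n$. In particular, every period of $(a,b)$ is a multiple of $n_0$. \medskip

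The endomorphism $\beta$ in \eqref{eqn:1.3} is separable with kernel $E[\pb^{\,n_0}]$. So we may take $E_{n_0}=E$ and $\psi_{n_0}=\beta$. We have $\beta(P)=P$ by \eqref{eqn:1.3}, and $\beta^*(\lambda^{-1}\omega)=\omega$ by Lemma \ref{lem:3.1}(b). Hence
$$N^{n_0}(E,\omega,P,T)=(E,\lambda^{-1}\omega,P,T).$$
By Lemma \ref{lem:2.1}, this marked curve corresponds to $(\lambda a,\lambda b)$. Since this holds for every element of $\cX(s,\cO)$, we get $N^{jn_0}(a,b)=(\lambda^ja,\lambda^jb)$ for all $j\ge1$. So the minimal period is $n_0\cdot\textrm{ord}(\lambda)$.
\end{proof}

\begin{prop}
The set $\cX(s,\cO)$ is contained in $V_q$, and $M$ restricts to $N^{-1}$ on it.
\label{prop:3.4}
\end{prop}

\begin{proof}
Let $(a',b')\in\cX(s,\cO)$ and $(a,b)=N(a',b')$. Choose $c\in\overline{\F}_q$ with $c^2=a'^2-b'^2$. The two pairs $(a'\pm c,a'\mp c)$ are nondegenerate. By Lemma \ref{lem:2.2} and the remark before it, the marked curve $N(\mathbf E(a',b'))$ is isomorphic over $\overline{\F}_q$ to $\mathbf E(a'+c,a'-c)$ or to $\mathbf E(a'-c,a'+c)$. The uniqueness statement in Lemma \ref{lem:2.1}, over $\overline{\F}_q$, now gives $\{a,b\}=\{a'+c,a'-c\}$. Thus
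\begin{equation}
a+b=2a',\qquad ab=b'^2.
\label{eqn:3.2}
\end{equation}
In particular, the image of $N$ lies in $V_q$. But $N$ is a permutation of $\cX(s,\cO)$, by Proposition \ref{prop:3.3}, so $\cX(s,\cO)\subseteq V_q$. Hence $a'b'$ is a square as well. Comparing \eqref{eqn:3.2} with \eqref{eqn:1.1} gives $M(a,b)=(a',b')$.
\end{proof}

\section{There are no other periodic points.}

\begin{prop}
Every periodic point of $M$ lies in $\cX(s,\cO)$, for some $s\in S_q$ and $\cO\in\mathcal R_s$.
\label{prop:4.1}
\end{prop}

\begin{proof}
Suppose that $M^n(a,b)=(a,b)$ with $n\ge1$, and write $\mathbf E(a,b)=(E,\omega,P,T)$. Composing the $n$ isogenies given by Lemma \ref{lem:2.2} along the cycle, we obtain $\gamma\in\textrm{End}(E)$ with
\begin{equation}
\deg\gamma=2^n,\qquad\gamma(P)=P,\qquad\gamma(T)=0.
\label{eqn:4.1}
\end{equation}

The points $P$ and $T$ generate a subgroup of order $8$ in $E(\F_q)$. So the trace of $E$ is congruent to $q+1$ modulo $8$, and by (W1) it equals $2s$ for some $s\in S_q$. Since $\pi-1$ kills $E[2]$, it is divisible by $2$ in $\cO=\textrm{End}(E)$. Hence $\cO\in\mathcal R_s$. \medskip

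By \eqref{eqn:4.1}, $\gamma\cO=\p^i\pb^{\,j}$ with $i+j=n$. Also $\gamma\notin2\cO$, since $\gamma$ fixes the point $2P$ of order $2$. Therefore $\gamma\cO=\mathfrak q^n$, where $\mathfrak q$ is $\p$ or $\pb$. The endomorphism $\gamma^2$ kills the first summand in $E[4]=E[\mathfrak q^2]\oplus E[\bar{\mathfrak q}^2]$, so $P=\gamma^2(P)$ lies in $E[\bar{\mathfrak q}^2]$ and generates it. As $P$ is rational, $\pi\equiv1$ (mod $\bar{\mathfrak q}^2$). By \eqref{eqn:3.1} this forces $\bar{\mathfrak q}=\p$. Finally, $T\in\ker\gamma\cap E[2]=E[\pb]$. Thus $(a,b)\in\cX(s,\cO)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
Part (a) follows from Lemma \ref{lem:3.2} and Propositions \ref{prop:3.4} and \ref{prop:4.1}. Part (b) follows from Propositions \ref{prop:3.3} and \ref{prop:3.4}. So $\cX(s,\cO)$ consists of $(q-1)h(\cO)/n(s,\cO)$ cycles, which gives (c).
\end{proof}

\begin{cor}
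Every cycle of $M$ has length at least $2\log_2(2\sqrt p-1)$.
\label{cor:4.2}
\end{cor}

\begin{proof}
If $n$ is the length, there is $\gamma\in\cO$ of norm $2^n$ with $\gamma\equiv1$ (mod $\p^2\PP$). The norm of $\gamma-1$ is a positive multiple of $4p$, and it is at most $(2^{n/2}+1)^2$.
\end{proof}

\noindent {\bf Example.} Table \ref{tab:1} lists the terms of \eqref{eqn:1.4} for $q\le27$. In each case $\Z[\theta]$ is the only order in $\mathcal R_s$. The totals are $1,3,8,5,39$, and the bound of Corollary \ref{cor:4.2}, rounded up, is attained for $q=11,19,27$. For instance, over $\F_{11}$ we have
$$(1,3)\mapsto(2,6)\mapsto(4,1)\mapsto(8,2)\mapsto\cdots.$$
Each step multiplies the pair by $2=6^{-1}$, in agreement with the row $q=11$, $s=-2$.

\begin{table}[htp]
\caption{The cycles of $M$ for $q\le27$.}\label{tab:1}
\begin{center}
\begin{tabular}{|c|r|c|c|c|c|c|c|}
\hline
$q$ & $s$ & $h(\cO)$ & $n_0$ & $\beta$ & $\lambda$ & period & cycles\\
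\hline
$7$ & $0$ & $1$ & $1$ & $-(1+\sqrt{-7})/2$ & $3$ & $6$ & $1$\\
\hline
$11$ & $2$ & $1$ & $1$ & $(-1+\sqrt{-7})/2$ & $4$ & $5$ & $2$\\
 & $-2$ & $1$ & $1$ & $(-1+\sqrt{-7})/2$ & $6$ & $10$ & $1$\\
\hline
$19$ & $2$ & $2$ & $2$ & $(1-\sqrt{-15})/2$ & $11$ & $6$ & $6$\\
 & $-2$ & $2$ & $2$ & $(1-\sqrt{-15})/2$ & $9$ & $18$ & $2$\\
\hline
$23$ & $0$ & $3$ & $3$ & $(-3+\sqrt{-23})/2$ & $10$ & $66$ & $1$\\
 & $4$ & $1$ & $1$ & $-(1+\sqrt{-7})/2$ & $13$ & $11$ & $2$\\
 & $-4$ & $1$ & $1$ & $-(1+\sqrt{-7})/2$ & $9$ & $11$ & $2$\\
\hline
$27$ & $2$ & $3$ & $3$ & $-(3+\sqrt{-23})/2$ & $1$ & $3$ & $26$\\
 & $-2$ & $3$ & $3$ & $-(3+\sqrt{-23})/2$ & $2$ & $6$ & $13$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Lower bounds for $d(\F_q)$.}

Let $\nu(m)$ denote the number of distinct prime factors of $m$.

\begin{lem}
We have
$$d(\F_q)\ \ge\ \frac14\cdot\frac{q-1}{p-1}\sum_{s\in S_q,\ s\ne0}2^{\nu(q-s^2)}.$$
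\label{lem:5.1}
\end{lem}

\begin{proof}
For $s\ne0$ the order $\cO=\Z[\theta]$ lies in $\mathcal R_s$, since its discriminant $s^2-q$ is prime to $p$. Its term in \eqref{eqn:1.4} is
$$\frac{q-1}{\textrm{ord}(\lambda)}\cdot\frac{h(\cO)}{n_0}\ \ge\ \frac{q-1}{p-1}\,[C:\langle\pb\rangle],$$
where $C$ is the class group of $\cO$. The discriminant is $1$ modulo $4$, so Gauss's genus theory gives $[C:C^2]=2^{\nu(q-s^2)-1}$. (See \cite[Prop. 3.11, Thms. 3.15, 7.7]{cox}. The discriminant need not be fundamental.) A cyclic subgroup of $C$ has image of order at most $2$ in $C/C^2$. Hence $[C:\langle\pb\rangle]\ge2^{\nu(q-s^2)-2}$.
\end{proof}

Let $\mathcal M$ be the set of squarefree positive integers all of whose prime factors satisfy $\chi(\ell)=1$. These integers are prime to $2p$.

\begin{lem}
We have
$$\sum_{s\in S_q,\ s\ne0}2^{\nu(q-s^2)}\ \ge\ \frac{\sqrt q}{8}\sum_{m\in\mathcal M,\ m\le\sqrt q/8}\frac{2^{\nu(m)}}{m}.$$
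\label{lem:5.2}
\end{lem}

\begin{proof}
The left side counts pairs $(s,m)$ in which $m$ is a squarefree positive divisor of $q-s^2$. Fix $m\in\mathcal M$ with $m\le\sqrt q/8$. Since $k$ is odd, $\left(\frac q\ell\right)=\chi(\ell)=1$ for each $\ell\mid m$. So the congruences
$$s^2\equiv q\ (\textrm{mod}\ m),\qquad s\equiv\frac{q+1}2\ (\textrm{mod}\ 4)$$
define $2^{\nu(m)}$ residue classes modulo $4m$. Each class has at least $\sqrt q/(2m)-1$ members with $s^2<q$. As $p\nmid4m$, no two consecutive members are both divisible by $p$. Hence the class contains at least
$$\frac{\sqrt q}{4m}-1\ \ge\ \frac{\sqrt q}{8m}$$
nonzero elements of $S_q$. Summing over $m$ gives the lemma.
\end{proof}

\begin{lem}
\begin{enumerate}[(a)]
\item For sufficiently large $q$, $\displaystyle\sum_{m\in\mathcal M,\ m\le\sqrt q/8}\frac{2^{\nu(m)}}{m}\gg\Pi(q)$.

\item For all $q$, $\Pi(q)\gg L(1,\chi)\log q$.
\end{enumerate}
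All the constants are absolute and effective.
\label{lem:5.3}
\end{lem}

\begin{proof}
By Mertens' theorem, changing the range $\ell\le q$ in $\Pi(q)$ to $\ell\le q^{1/10}$ or to $\ell\le q^4$ changes the product by a bounded factor. \medskip

(a) Let $\mathcal M_0$ consist of the elements of $\mathcal M$ with no prime factor larger than $y=q^{1/10}$. Then
$$W=\sum_{m\in\mathcal M_0}\frac{2^{\nu(m)}}{m}=\prod_{\ell\le y,\ \chi(\ell)=1}\left(1+\frac2\ell\right)\gg\Pi(q),$$
while
$$\sum_{m\in\mathcal M_0}\frac{2^{\nu(m)}}{m}\log m=W\sum_{\ell\le y,\ \chi(\ell)=1}\frac{2\log\ell}{\ell+2}\le W\left(\frac15\log q+O(1)\right).$$
The terms with $m>\sqrt q/8$ have $\log m\ge\frac12\log q-O(1)$. So they contribute at most $(\frac25+o(1))W$ to $W$, and the remaining terms contribute at least $W/2$ for large $q$. \medskip

(b) Put $r(m)=\sum_{e\mid m}\chi(e)$, which is multiplicative and nonnegative. Sums of $\chi$ over intervals are $O(p)$. Therefore
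\begin{align*}
\sum_{m\le X}r(m)&=\sum_{e\le\sqrt X}\chi(e)\left\lfloor\frac Xe\right\rfloor+\sum_{f\le\sqrt X}\ \sum_{\sqrt X<e\le X/f}\chi(e)\\
&=L(1,\chi)X+O(p\sqrt X).
\end{align*}
By partial summation,
$$\sum_{q^3<m\le q^4}\frac{r(m)}{m}=L(1,\chi)\log q+O(pq^{-3/2}).$$
On the other hand, this sum is at most
$$\prod_{\ell\le q^4}\left(1-\frac1\ell\right)^{-1}\left(1-\frac{\chi(\ell)}\ell\right)^{-1}.$$
In this product, the primes with $\chi(\ell)\ne1$ together contribute at most $3\zeta(2)$. A prime with $\chi(\ell)=1$ contributes $(1+2/\ell)(1+O(\ell^{-2}))$. So the product is $O(\Pi(q))$. Since $pq^{-3/2}\le1\le\Pi(q)$, part (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.2}]
For large $q$, combine Lemmas \ref{lem:5.1}, \ref{lem:5.2} and \ref{lem:5.3}. The remaining values are covered by adjusting the constant, since $V_q$ is nonempty, and hence $d(\F_q)\ge1$, for $q\ge7$.
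\end{proof}

For Theorem \ref{thm:1.3} we quote three analytic results.

\begin{enumerate}[(L1)]
\item (Granville and Soundararajan \cite[Prop. 2.2]{gs}.) Fix $A\ge1$. As $Q\to\infty$, all but at most $Q^{2/A+o(1)}$ primitive characters $\chi$ of conductor at most $Q$ satisfy
$$L(1,\chi)=(1+o(1))\prod_{\ell\le(\log Q)^A}\left(1-\frac{\chi(\ell)}{\ell}\right)^{-1}.$$

\item (Linnik's theorem; see \cite[Cor. 18.8]{ik}.) There is an absolute constant $L$ with the following property. If $R$ is sufficiently large and $x\ge R^L$, then each reduced residue class modulo $R$ contains $\gg x/(R^2\log x)$ primes up to $x$.

\item (Littlewood \cite{li}.) If $\chi$ is a primitive quadratic character of conductor $Q$ and $L(s,\chi)$ satisfies the Riemann hypothesis, then $L(1,\chi)\gg1/\log\log Q$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:1.3}]
(a) If $q$ is not prime, then $k\ge3$, so $(q-1)/(p-1)\ge q/p\ge q^{2/3}$. Now use Theorem \ref{thm:1.2} and $\Pi(q)\ge1$. \medskip

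(b) The character $\chi$ is primitive of conductor $4p$. We may assume $\varepsilon<1$, and we apply (L1) with $Q=4x$ and $A=3/\varepsilon$. By Mertens' theorem, $L(1,\chi)\gg_\varepsilon1/\log\log x$ for all but $O_\varepsilon(x^\varepsilon)$ primes $p\le x$. After discarding the primes $p\le x^\varepsilon$ as well, we may replace $\log\log x$ by $\log\log p$. Theorem \ref{thm:1.2} gives the assertion. \medskip

(c) Let $\delta>0$ be a small absolute constant, and put $R=4\prod_{2<\ell\le\delta\log x}\ell$. Then $R\le x^{2\delta}$ for large $x$. By (L2), there are more than $x^{1/2}$ primes $p\le x$ with $p\equiv3$ (mod $4$) and $p\equiv1$ (mod $R/4$). So one of them exceeds $x^{1/3}$ and is not exceptional in (L1), taken with $Q=4x$ and $A=8$. For this prime, $\chi(\ell)=1$ whenever $2<\ell\le\delta\log x$. These $\ell$ contribute $\gg\log\log x$ to the product in (L1), and the remaining $\ell\le(\log Q)^8$ contribute $\gg1$, by Mertens' theorem. Thus $L(1,\chi)\gg\log\log p$, and Theorem \ref{thm:1.2} applies. \medskip

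(d) For prime $q$ this follows from Theorem \ref{thm:1.2} and (L3). For other $q$ it follows from (a).
\end{proof}

\noindent {\bf Remark.} By \eqref{eqn:1.4}, a good upper bound for $d(\F_p)$ would require showing that $\pb$ generates a subgroup of small index in the class group for most $s$. We have not been able to do this, and we leave the following statement open.

\begin{conj}
For each $\varepsilon>0$, the inequality $d(\F_p)\le p^{1/2+\varepsilon}$ holds for a set of primes $p\equiv3$ (mod $4$) of relative density $1$.
\end{conj}

\end{document}
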